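# The minimal growth rate and the exact cooling criterion for simulated annealing in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a potential $U$ must grow for simulated annealing in $\mathbb R^d$ to succeed, with no assumption on $\nabla U$. At temperature $c/\log t$, with $c$ above the critical height, it suffices that $U(x)-\frac{cd}2\log\log|x|\to\infty$. For $d\ge2$ this is sharp up to an additive constant. This answers a question of Fournier, Monmarché and Tardif. We also obtain the corresponding growth condition for every monotone cooling schedule. Under it, we prove Hajek's necessary and sufficient condition on the schedule for Morse potentials.

## 1. Introduction

A *potential* is a function $U\in C^\infty(\mathbb R^d)$ with $\min U=0$ and $U(x)\to\infty$ as $|x|\to\infty$. A *schedule* is a smooth nondecreasing function $\beta:[0,\infty)\to(0,\infty)$ tending to infinity. We impose no bound on $\nabla U$ or $\beta'$. The annealing process is
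$$dX_t=dB_t-\tfrac12\beta_t\nabla U(X_t)\,dt,\qquad X_0=x_0,$$
where $x_0$ is arbitrary. By [FT, Appendix], it does not explode when $U\ge0$ and $\beta>0$ are smooth. Annealing *succeeds* if $U(X_t)\to0$ in probability.

The classical schedule is
$$\beta_t=c^{-1}\log(e^{c\beta_0}+t).\tag{1}$$
The critical height is $c_*=\sup_{x,y}\inf_\gamma\big(\max_\gamma U-U(x)-U(y)\big)$, where $\gamma$ runs over paths from $x$ to $y$.

### Known results

*Growth.* On a compact manifold, (1) succeeds if $c>c_*$ (Holley, Kusuoka and Stroock [HKS]). Versions in $\mathbb R^d$, under conditions on the derivatives of $U$, are due to Chiang, Hwang and Sheu [CHS], Royer [R], Miclo [M1] and Zitt [Z]. The weakest known hypotheses, for (1) with $c>c_*$, are the following.

- Fournier and Tardif [FT] prove success if $\int e^{-\alpha U}<\infty$ for some $\alpha>0$. This is growth of order $\log|x|$. They note that their proof breaks down for slower cooling, and that "it is not clear that a general growth condition exists".
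- Fournier, Monmarché and Tardif [FMT] prove success in dimension $d\ge2$ under gradient conditions, notably $x\cdot\nabla U(x)\ge a/\log|x|$ at infinity with $a>c(d-2)/2$. They ask for the minimal growth rate. They report being unable to replace their condition by $U(x)\ge a\log\log|x|$, even at the cost of sharpness.

*Cooling.* On a finite set, Hajek [H] proved that temperatures $T_k\downarrow0$ succeed if and only if $\sum_k e^{-d^*/T_k}=\infty$, where $d^*$ is the largest depth of a non-global local minimum. For diffusions, Miclo [M2] studied sub-admissible logarithmic schedules. Wang and Zhu [WZ] recently proved an integral test for crossings between two global wells, for a two-parameter family of schedules and under $x\cdot\nabla U\ge a|x|^2$ at infinity. I know of no earlier necessary and sufficient criterion for the success of the diffusion that covers all monotone schedules.

### New results

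**Theorem 1 (minimal growth rate).** *Let $\beta$ be given by (1).*

*(i) If $c>c_*$ and $U(x)-\frac{cd}2\log\log|x|\to\infty$ as $|x|\to\infty$, then annealing succeeds.*

*(ii) Let $d\ge2$ and $A\in\mathbb R$. There is a potential with $c_*=0$ and $U(x)\ge\frac{cd}2\log\log|x|+A$ outside a compact set, for which $\mathbb P(|X_t|\to\infty)>0$.*

Thus, for $d\ge2$ and $c>c_*$, the bound $U\ge a\log\log|x|$ at infinity guarantees success exactly when $a>cd/2$. This differs from the threshold $c(d-2)/2$ for the gradient condition.

For a general schedule and $t\ge e$, put
$$m(t)=t^{d/2}(\log t)^{d+2},\qquad \Theta(t)=\int_e^t\frac{m'(r)}{m(r)}\,\frac{dr}{\beta_r}.$$
With $|\cdot|$ denoting volume, our growth condition is
$$\text{for every }A,\qquad |\{U\le\Theta(t)+A\}|\le t^{d/2}\quad\text{for all large }t.\tag{G}$$
It holds in each of the following cases.

- $U(x)-\Theta(|x|^2)\to\infty$. Indeed $\Theta(t)-\Theta(t/4)$ is bounded, so the set in (G) eventually lies in the ball of radius $\sqrt t/2$.
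- $\int e^{-\alpha U}<\infty$ for some $\alpha$, whatever the schedule. Indeed $\Theta(t)=o(\log t)$, so the volume in (G) is at most $t^{o(1)}$.

The *depth* of a point $x$ with $U(x)>0$ is
$$D(x)=\inf\{\max\nolimits_\gamma U-U(x):\ \gamma\text{ a path from }x\text{ to }\{U<U(x)\}\}.$$
It is finite, at most $c_*$, and zero unless $x$ is a local minimum. Put
$$c_\beta=\sup\Big\{h\ge0:\int_0^\infty e^{-h\beta_t}dt=\infty\Big\},\qquad U_\infty=\liminf_{t\to\infty}U(X_t).$$

**Theorem 2 (all schedules).** *Assume (G).*

*(a) $U_\infty<\infty$ almost surely, and $U(X_t)\to U_\infty$ in probability.*

*(b) Almost surely, either $U_\infty=0$, or $U_\infty=U(z)$ for some $z$ with $D(z)\ge c_\beta$. In particular, annealing succeeds if every depth is less than $c_\beta$.*

*(c) Annealing fails if some depth exceeds $c_\beta$.*

For (1) we have $c_\beta=c$ and $\Theta(t)=\frac{cd}2\log\log t+O(1)$. So Theorem 2 contains Theorem 1(i) and the main theorem of [FT]. It also shows that if $\int e^{-\alpha U}<\infty$, then every schedule with $\beta_t=o(\log t)$ succeeds, even when $c_*=\infty$.

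**Theorem 3 (Hajek's criterion).** *Let $U$ be a Morse potential with at least one non-global local minimum, and assume (G). Annealing succeeds if and only if*
$$\int_0^\infty\beta_t\,e^{-D(z)\beta_t}\,dt=\infty\quad\text{for every non-global local minimum }z.\tag{2}$$

In the time scale $d\tau=\frac12\beta_t\,dt$ the equation reads $dY=-\nabla U(Y)d\tau+\sqrt{2T_\tau}\,dB$ with $T=1/\beta$. Condition (2) then takes exactly Hajek's form, $\int e^{-D(z)/T_\tau}d\tau=\infty$. For example, if there is a largest depth $d^*$ and (G) holds, the schedule $\beta_t=(\log t+b\log\log t)/d^*$ succeeds exactly when $b\le2$.

**Theorem 4 (sharpness for all schedules).** *Let $d\ge2$, and let $\beta$ be strictly increasing with $\Theta(\infty)=\infty$. There is a potential with $c_*=0$ and $U(x)\ge(1-o(1))\Theta(|x|^2)$ for which $\mathbb P(|X_t|\to\infty)>0$.*

If $\Theta(\infty)<\infty$, every potential satisfies (G). We do not claim sharpness of the growth rate for $d=1$, and we treat the borderline $D(z)=c_\beta$ only for Morse potentials.

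### The idea

Outside an event of small probability, we dominate the law of $X_t$ at all times by a density $e^{-S_t-\beta_t(U-\lambda_t)}$. This is possible if $e^{S_t}$ slightly exceeds the accessible volume and the level $\lambda_t$ rises according to $d\lambda=dS/\beta$. For every potential, the accessible volume is at most about $t^{d/2}$. So the level rises no faster than $\Theta(t)$. Under (G) the potential overtakes the level. The accessible volume then essentially stops growing, and the level stays bounded.

### Conventions

We write $\mathbb P_{s,x}$ for the law of the process started from $x$ at time $s$. For a sub-probability measure $\nu$, put $\mathbb P_{s,\nu}=\int\mathbb P_{s,x}\,\nu(dx)$. The hitting time of a set $F$ is $\tau_F$. By Girsanov's theorem, the law of $X_t$ under $\mathbb P_{s,x}$ is equivalent to Lebesgue measure for $t>s$. Hence:

**(P)** A tail event with positive probability under some $\mathbb P_{s,x}$ has positive probability under every $\mathbb P_{0,x_0}$.

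The generator is $L_t=\frac12\Delta-\frac12\beta_t\nabla U\cdot\nabla$. For Lipschitz $w$ with compact support,
$$-2\int w\,L_tv\,e^{-\beta_tU}=\int\nabla w\cdot\nabla v\,e^{-\beta_tU}.\tag{3}$$

We use classical parabolic regularity [F]. Hitting probabilities, possibly with a locally Lipschitz killing rate, are $C^{1,2}$ solutions of the backward equation away from the target. In a smooth bounded domain, solutions with zero boundary values and $C_c^\infty$ terminal data are $C^{1,2}$ up to the boundary.

## 2. Domination by a moving Gibbs density

Let $S,\lambda$ be continuous, piecewise $C^1$ functions on $[s,\infty)$ with $S'=\beta\lambda'$. Put
$$g_t=e^{-S_t-\beta_t(U-\lambda_t)},\qquad k_t=\beta_t'\,(U-\lambda_t)_+.$$
Then
$$\partial_tg=-\beta'(U-\lambda)g\ge-kg.\tag{4}$$
Let $\zeta$ be the first time at which $\int_s^tk_r(X_r)dr$ exceeds an independent standard exponential variable. This time is only a mark on the path; the process is unchanged.

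The function $\Phi(y)=(1+y_+)e^{-y_+}$ is nonincreasing and at most $1$. For every $h\ge\lambda_t$,
$$k_tg_t\le\frac{\beta_t'}{\beta_t}\,e^{-S_t}\,\Phi(\beta_t(U-h)),\qquad g_t\mathbf 1_{\{U>\lambda_t\}}\le e^{-S_t}\,\Phi(\beta_t(U-h)).\tag{5}$$

**Lemma 5.** *Let $\nu\le g_s\,dx$ be a sub-probability measure.*

*(a) $\mathbb P_{s,\nu}(X_t\in dx,\ \zeta>t)\le g_t(x)\,dx$.*

*(b) $\mathbb P_{s,\nu}((\zeta,X_\zeta)\in Q)\le\iint_Qkg$ for every Borel set $Q\subset[s,\infty)\times\mathbb R^d$.*

*(c) Let $F$ be closed. Let $\chi:\mathbb R^d\to[0,1]$ be Lipschitz, equal to $1$ near $F$ and to $0$ on $\operatorname{supp}\nu$. Let $\ell\ge0$ be the distance from $\operatorname{supp}\nu$ to $\operatorname{supp}\nabla\chi$. Then for $T>s$,*
$$\mathbb P_{s,\nu}(\tau_F\le T,\ \tau_F<\zeta)^2\le e^{-\ell^2/(2(T-s))}\int_s^T\!\!\int|\nabla\chi|^2g_t\,dx\,dt.$$

Part (a) is a one-sided form of Jarzynski's identity [J]. Unnormalized Gibbs densities also serve as reference measures in [FT]. Part (c) uses the classical exponential weight method; see [Gr].

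*Proof.* (a) Let $O$ be a ball and $0\le\psi\in C_c^\infty(O)$. The function $v(r,x)=\mathbb E_{r,x}[\psi(X_t);\,t<\zeta\wedge\tau_{O^c}]$ solves $\partial_rv+L_rv=kv$ in $O$. On $\partial O$ it vanishes and its outward derivative is nonpositive. By (4),
$$\frac d{dr}\int_Ovg=\int_Ov\,(kg+\partial_rg)-\frac12\int_{\partial O}g\,\partial_nv\ge0.$$
Thus $\int v(s,\cdot)\,d\nu\le\int\psi g_t$. Let $O\uparrow\mathbb R^d$.

(b) The probability equals $\int_s^\infty\mathbb E_{s,\nu}[\mathbf 1_Q(t,X_t)k_t(X_t);\,\zeta>t]\,dt$. Apply (a).

(c) Let $O$ be a ball and $v(t,x)=\mathbb P_{t,x}(\tau_F\le T,\ \tau_F<\zeta\wedge\tau_{O^c})$. Then $\partial_tv+L_tv=kv$ in $O\setminus F$. Fix $\varepsilon>0$ and put $w=(v-\chi-\varepsilon)_+$.

The set $O\cap\{\chi<1\}$ is at positive distance from $F$. On this set $v\to0$ at $\partial O$, uniformly in $t$. So $w(t,\cdot)$ is supported in a fixed compact subset of $O\setminus F$. Also $w\to0$ as $t\uparrow T$.

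Put $\theta=\ell/(T-s)$ and
$$\xi(t,x)=-\theta\operatorname{dist}(x,\operatorname{supp}\nu)+\tfrac12\theta^2(t-s).$$
Then $\partial_t\xi\ge\frac12|\nabla\xi|^2$. By (3), (4) and $2wv\ge w^2$,
$$\frac d{dt}\int w^2e^\xi g\ge\int_{\{w>0\}}\big[(\nabla w+w\nabla\xi)\cdot(\nabla w+\nabla\chi)+w^2\partial_t\xi\big]e^\xi g\ge-\frac12\int|\nabla\chi|^2e^\xi g.$$
The last step uses $(p+a)\cdot(p+b)\ge-\frac12(|a|^2+|b|^2)$.

Now $\xi\le-\ell^2/(2(T-s))$ on $\operatorname{supp}\nabla\chi$, and $\xi(s,\cdot)=0$ on $\operatorname{supp}\nu$. Integrating over $[s,T]$ shows that $\int(v(s,\cdot)-\varepsilon)_+^2\,d\nu$ is at most the claimed bound. Apply Cauchy–Schwarz, then let $\varepsilon\downarrow0$ and $O\uparrow\mathbb R^d$. ∎

## 3. No escape to infinity

For $a\ge1$ and $t\ge e$, put $\rho_t=a\beta_t\sqrt t\log t$. In this section $C$ depends only on $d$.

**Lemma 6.** *Let $t_*\ge e$, and suppose that $|\{U\le\Theta(r)+A\}|\le r^{d/2}$ for all $r\ge t_*$. Put $h=\Theta(t_*)+A$. If $t\ge e$ and $\beta_t\ge1$, then*
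$$\int_{|x|\le\rho_t}\Phi(\beta_t(U-h))\,dx\le C(a\beta_t)^d\,m(t\wedge t_*).$$

*Proof.* For $t\le t_*$, use $\Phi\le1$. Otherwise let $r_j=2^jt_*$ and $h_j=\Theta(r_j)+A$, and choose $J$ with $r_J\le t<r_{J+1}$. Since $\beta$ is nondecreasing, $\beta_t(h_j-h)\ge\log(m(r_j)/m(t_*))$ for $j\le J$. Hence
$$\Phi(\beta_t(U-h))\le C\,m(t_*)\,r_j^{-d/2}(\log r_j)^{-d-1}\quad\text{on }\{U>h_j\}.$$

The set $\{U\le h_0\}$ contributes at most $t_*^{d/2}$. For $j<J$, the set $\{h_j<U\le h_{j+1}\}$ has volume at most $(2r_j)^{d/2}$. Together these sets contribute at most $Cm(t_*)\sum_j(1+j\log2)^{-d-1}$. The rest of the ball contributes at most
$$C\rho_t^d\,m(t_*)\,t^{-d/2}(\log t)^{-d-1}\le C(a\beta_t)^dm(t_*).\qquad∎$$

Fix $s\ge e$ with $\beta_s\ge1$. For $t_*\in[s,\infty]$, use the construction of Section 2 with
$$S_t=\log m(t\wedge t_*)+(d+1)\log(a\beta_t),\qquad\lambda_t=a+\int_s^t\frac{dS_r}{\beta_r}.\tag{6}$$
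Then $S\ge0$ and
$$\lambda_t\le a+d+1+\Theta(t\wedge t_*),\qquad\lambda_t\le Ca\log t.\tag{7}$$
Define the event $\Omega=\{\zeta=\infty\text{ and }|X_t|\le\rho_t\text{ for all }t\ge s\}$.

**Lemma 7.** *Let $\nu$ be a sub-probability measure with bounded density and compact support. There is $a_0$, depending only on $d,\beta,s,\nu$ and $\max_{\operatorname{supp}\nu}U$, such that for $a\ge a_0$ we have $\nu\le g_s\,dx$ and the following hold.*

*(i) If $t_*=\infty$, then $\mathbb P_{s,\nu}(\Omega^c)\le C/a$.*

*(ii) If $t_*<\infty$ satisfies the hypothesis of Lemma 6 with $A=a+d+1$, then $\mathbb P_{s,\nu}(U(X_t)>\Theta(t_*)+A)\le C/a$ for all $t\ge s$.*

Part (i) requires no growth condition and is uniform in the potential. We will use this again in Section 6.

*Proof.* On $\operatorname{supp}\nu$ we have $\log g_s\ge a-(d+1)\log a-O(1)$. So $\nu\le g_s\,dx$ for large $a$.

For $n\ge0$ define $T_n$ by $\rho_{T_n}=2^n\rho_s$. Fix $n\ge1$ and write $T=T_n$, $\rho=\rho_T$ and $b=\beta_T\log T\ge1$. Let $q_n$ be the probability that $|X_t|>\rho_t$ for some $t\in[T_{n-1},T_n]$ with $t<\zeta$. On this event the process hits $\{|x|\ge\rho/2\}$ by time $T$ and before $\zeta$.

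Apply Lemma 5(c) with $\chi$ rising linearly from $0$ at $|x|=\rho/3$ to $1$ at $|x|=2\rho/5$. For large $a$ we have $|\nabla\chi|\le1$ and $\ell\ge\rho/4=ab\sqrt T/4$. Moreover $T,\rho\le e^{2ab}$, and $g_t\le e^{Cab}$ for $t\le T$ by (7). Hence, for large $a$,
$$q_n^2\le\exp(Cab-a^2b^2/32)\le e^{-4ab}\le\rho^{-2}.$$
Therefore $\sum_nq_n\le1/\rho_s\le1/a$. By continuity of paths and Lemma 5(b),
$$\mathbb P_{s,\nu}(\Omega^c)\le\frac1a+\int_s^\infty\!\!\int_{|x|\le\rho_t}k_tg_t\,dx\,dt.$$

In case (i), use (5) and $\Phi\le1$. In case (ii), (7) gives $\lambda_t\le h:=\Theta(t_*)+A$, and we use (5) and Lemma 6. In both cases the inner integral is at most $C\beta_t'/(a\beta_t^2)$. So $\mathbb P_{s,\nu}(\Omega^c)\le C/a$.

Finally, in case (ii), Lemma 5(a), (5) and Lemma 6 give $\mathbb P_{s,\nu}(\Omega,\ U(X_t)>h)\le C/(a\beta_t)$. ∎

**Corollary 8.** *For every potential, $\sup_{t\ge e}|X_t|/(\beta_t\sqrt t\log t)<\infty$ almost surely. Under (G), $U_\infty<\infty$ almost surely.*

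*Proof.* Given $\varepsilon>0$, the law of $X_s$ dominates a measure $\nu$ as in Lemma 7 with mass at least $1-\varepsilon$. Part (i) gives the first claim.

Under (G), for each $a$ there is a $t_*$ as in part (ii). By Fatou's lemma, $\mathbb P(U_\infty=\infty)\le\varepsilon+C/a$. Let $a\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem 2

The argument is modelled on Hajek's analysis of "cups" [H]. In the next lemma, $o(1)$ refers to $s\to\infty$ and is uniform in $x\in K$, $t$ and $T$. Define $s'>s$ by $(s'-s)\beta_{s'}^4=1$, so that $s'-s\to0$.

**Lemma 9.** *Let $K$ be compact and $x\in K$.*

*(a) With $\mathbb P_{s,x}$-probability $1-o(1)$, the process stays in $\bar B(x,1/\beta_{s'})$ during $[s,s']$. The law of $X_{s'}$ dominates a measure $\nu$ of mass $1-o(1)$, supported in this ball, with density at most $\beta_{s'}^{2d}$.*

*(b) Under (G), for fixed $a\ge1$ and $\varepsilon>0$, and all $t\ge s+1$,*
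$$\mathbb P_{s,x}\big(U(X_t)>U(x)+\varepsilon,\ |X_r|\le\rho_r\ \forall r\ge s\big)=o(1).$$

*(c) Let $\mathcal C\supset K$ be bounded and open, and let $\kappa>0$ satisfy $\max_KU+\kappa<\min_{\partial\mathcal C}U$. For $s\le T\le\infty$,*
$$\mathbb P_{s,x}(X\text{ leaves }\mathcal C\text{ by time }T)\le o(1)+\Big(\int_s^Te^{-\kappa\beta_t}dt\Big)^{1/2}.$$

*Proof.* (a) Cut off the drift outside $B(x,1)$. By Girsanov's theorem, the resulting path law on $[s,s']$ has relative entropy at most $C_K\beta_{s'}^2(s'-s)=o(1)$ with respect to Brownian motion from $x$. By Pinsker's inequality the two laws are $o(1)$ apart in total variation. Brownian motion run for time $\beta_{s'}^{-4}$ has both stated properties, and (a) follows.

For (b) and (c), fix $\varepsilon>0$. Use Section 2 from time $s'$, with this $\nu$ and
$$S_t=(d+1)\log\beta_t,\qquad\lambda_{s'}=U(x)+\varepsilon/2.$$
For large $s$, on $\operatorname{supp}\nu$ we have $g_{s'}\ge\beta_{s'}^{-d-1}e^{\varepsilon\beta_{s'}/4}\ge\beta_{s'}^{2d}$. So $\nu\le g_{s'}\,dx$. Also $\lambda_t\le\lambda_{s'}+(d+1)/\beta_{s'}\le U(x)+\varepsilon$ for all $t\ge s'$.

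(b) Lemma 6 with $A=\max_KU+\varepsilon$ provides $h\ge A$ and $C'$, independent of $s$, such that $\int_{|y|\le\rho_t}\Phi(\beta_t(U-h))\le C'\beta_t^d$. By (5) and Lemma 5(a),(b), the probability in question is at most
$$o(1)+C'\int_{s'}^\infty\frac{\beta_r'}{\beta_r^2}\,dr+\frac{C'}{\beta_t}=o(1).$$

(c) Let $H=\min_{\partial\mathcal C}U$, and choose $\varepsilon$ with $\max_KU+\kappa+4\varepsilon\le H$. Take $\chi=0$ on $\mathcal C\cap\{U\le H-2\varepsilon\}$ and $\chi=1$ outside $\mathcal C\cap\{U<H-\varepsilon\}$. On $\operatorname{supp}\nabla\chi$ we have $g_t\le e^{-(\kappa+\varepsilon)\beta_t}$.

For large $s$, Lemma 5(c) bounds the probability of leaving $\mathcal C$ by time $T$ and before $\zeta$ by the stated square root. By Lemma 5(b) and (5), the probability that $\zeta<\infty$ and $X_\zeta\in\bar{\mathcal C}$ is at most $|\bar{\mathcal C}|\int_{s'}^\infty\beta'\beta^{-d-2}=o(1)$. ∎

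**Lemma 10.** *Suppose $u=U(z)>0$ and $D(z)<c_\beta$. There are $\delta>0$ and a compact neighbourhood $N$ of $z$ such that*
$$\inf_{x\in N}\mathbb P_{s,x}(X\text{ hits }\{U\le u-\delta\})\to1\quad\text{as }s\to\infty.$$

*Proof.* Fix $h\in(D(z),c_\beta)$. Let $\mathcal C$ be the component of $\{U<u+h\}$ containing $z$. It contains a point $y$ with $U(y)<u$.

The set $\mathcal C\cap\{U\le u+h/2\}$ is compact. So its points can be joined to $y$ by polygonal paths lying in one compact subset of $\mathcal C$. Choose $\delta\in(0,h/8)$ such that $U\le u+h-5\delta$ on that subset and $U(y)<u-\delta$. Put
$$O=\mathcal C\cap\{U>u-\delta\},\qquad N=\mathcal C\cap\{U\le u+\delta\},\qquad h_1=h-3\delta.$$

*Step 1: a Poincaré inequality,* by the path method of [HKS]. Every $x\in\bar O$ is joined to $y\notin\bar O$ by a polygonal path $\gamma$ on which $U<U(x)+h_1$. If $U(x)\le u+h/2$, use the paths above. Otherwise use any path on which $U<u+h+\delta$.

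For all $\xi$ in a small ball, we still have $U<U(x+\xi)+h_1$ on $\gamma+\xi$, and $y+\xi\notin\bar O$. So for Lipschitz $w$ vanishing outside $O$ and any $b>0$,
$$w(x+\xi)^2e^{-bU(x+\xi)}\le\operatorname{length}(\gamma)\,e^{bh_1}\int_{\gamma+\xi}|\nabla w|^2e^{-bU}.$$
Integrate in $\xi$ and cover $\bar O$ by finitely many such balls. This gives, with $C_0$ independent of $b$ and $w$,
$$\int w^2e^{-bU}\le C_0e^{bh_1}\int|\nabla w|^2e^{-bU}.\tag{8}$$

*Step 2: the time horizon.* Let $T$ be the first time at which $\int_{s'}^Te^{-h_1\beta_t}dt=\beta_T^2$, with $T=\infty$ if there is none. Splitting $[s',T)$ according to the integer part of $\beta_t$ gives
$$\int_{s'}^Te^{-(h_1+\delta)\beta_t}dt\le\sum_{n\ge\beta_s-1}(n+1)^2e^{-\delta n}=o(1).$$
Since $h_1+\delta<c_\beta$, this forces $T<\infty$. Apply Lemma 9(c) with $K=N$ and $\kappa=h_1+\delta$. Started in $N$, the process stays in $\mathcal C$ until $T$ with probability $1-o(1)$.

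*Step 3: the process leaves $O$.* Let $O'\Subset O$ be a smooth open set and $\psi\in C_c^\infty(O';[0,1])$. Put $v(t,x)=\mathbb E_{t,x}[\psi(X_T);\,\tau_{(O')^c}>T]$ and $I(t)=\int v^2e^{-\beta_tU}$. By (3) and (8),
$$I'\ge\big(C_0^{-1}e^{-h_1\beta}-(u+h)\beta'\big)I.$$
Since $I(T)\le|O|$ and $U\le u+h$ on $O$, we get
$$\int v(s',x)^2dx\le|O|\exp\big((u+h)\beta_T-\beta_T^2/C_0\big).$$
Let $\psi\uparrow1$ and $O'\uparrow O$. With $\nu$ from Lemma 9(a),
$$\mathbb P_{s',\nu}(\tau_{O^c}>T)^2\le\beta_T^{2d}\,|O|\exp\big((u+h)\beta_T-\beta_T^2/C_0\big)=o(1).$$
So with probability $1-o(1)$ the process visits $\mathcal C\setminus O\subset\{U\le u-\delta\}$. ∎

*Proof of Theorem 2.* (a) Finiteness of $U_\infty$ is Corollary 8. Fix $u,\varepsilon>0$. On $\{U_\infty<u\}$, the process enters $K=\{U\le u\}$ after every time $s$. Apply the strong Markov property at the first such entrance, then Lemma 9(b). Let $t\to\infty$ and then $s\to\infty$. This gives
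$$\limsup_{t\to\infty}\mathbb P(U_\infty<u,\ U(X_t)>u+\varepsilon)\le\mathbb P(|X_r|>\rho_r\text{ for some }r\ge e).$$
The right side tends to $0$ as $a\to\infty$, by Corollary 8. Taking $u=\varepsilon,2\varepsilon,\dots$ and using $U_\infty<\infty$, we obtain $\mathbb P(U(X_t)>U_\infty+2\varepsilon)\to0$. Also $\mathbb P(U(X_t)<U_\infty-\varepsilon)\to0$, by definition of $U_\infty$.

(b) Cover $\{z:U(z)>0,\ D(z)<c_\beta\}$ by the interiors of countably many sets $N_j$ from Lemma 10, with parameters $u_j,\delta_j$. We may choose them so that $U>u_j-\delta_j$ on $N_j$.

By Lemma 10 and the strong Markov property, almost surely the following holds for all $j$. If $X$ visits $N_j$ at arbitrarily large times, then $U_\infty\le u_j-\delta_j$. Since $U_\infty<\infty$, the path has a cluster point $z$ with $U(z)=U_\infty$. This point cannot lie in the interior of any $N_j$.

(c) Suppose $c_\beta<\kappa<h<D(z)$. Let $\mathcal C$ be the component of $\{U<U(z)+h\}$ containing $z$. Then $U\ge U(z)>0$ on $\mathcal C$. By Lemma 9(c) with $T=\infty$, the process started from $z$ at a large time stays in $\mathcal C$ forever with positive probability. Conclude by (P). ∎

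## 5. Proof of Theorem 3

Throughout this section $U$ is Morse. We can no longer afford factors $e^{\varepsilon\beta}$. We avoid them by showing that hitting probabilities are almost constant at the bottom of a well, however irregular $\beta'$ is.

**Lemma 11.** *Let $z$ be a local minimum, and let $O$ be a closed ball centred at $z$ on which $\nabla^2U>0$. Let $F$ be closed and disjoint from $O$. For $T\le\infty$, let $v(t,x)$ be the $\mathbb P_{t,x}$-probability of hitting $F$ by time $T$. Then*
$$|v(t,x)-v(t,z)|\le C(|x-z|+1/\beta_t)\quad\text{for }x\in O,\tag{9}$$
*with $C$ independent of $F$ and $T$.*

*Proof.* On $O$ we have, for some $\kappa>0$,
$$L_t|x-z|^4\le(2d+4)|x-z|^2-\kappa\beta_t|x-z|^4\le C/\beta_t.$$
So the process started from $x$ leaves $O$ during $[t,t+1]$ with probability at most $C(|x-z|^4+1/\beta_t)$.

Couple the processes started from $x$ and $z$ by reflection [LR]. Until they meet or one leaves $O$, convexity bounds their distance by $|x-z|$ plus twice a standard Brownian motion. This bound fails to reach $0$ in unit time with probability at most $|x-z|$. ∎

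**Lemma 12.** *Let $K$ be compact, with $U>u$ on $K$ except at local minima $z_1,\dots,z_n$ of value $u$. Put $g_t=\beta_t^{d/2}e^{-\beta_t(U-u)}$. Suppose $w(t,\cdot)$ takes values in $[0,1]$, vanishes outside $K$, and satisfies (9) near each $z_i$. Then there are constants $\kappa_i>0$ such that*
$$\int w^2g_t=\sum_i\kappa_i\,w(t,z_i)^2+O(\beta_t^{-1/2}),\qquad\Big|\int w^2\partial_tg_t\Big|\le C\beta_t'\beta_t^{-3/2}.$$

*Proof.* We have $\partial_tg=\frac{\beta'}\beta\big(\frac d2-\beta(U-u)\big)g$. The part of $K$ outside small balls around the $z_i$ gives exponentially small contributions. On the ball around $z_i$, Laplace's method gives
$$\int g=\kappa_i+O(\beta^{-1/2}),\qquad\int\beta(U-u)g=\tfrac d2\kappa_i+O(\beta^{-1/2}),$$
$$\int|x-z_i|\,\big(1+\beta(U-u)\big)g=O(\beta^{-1/2}).$$
Now use (9) to replace $w^2$ by $w(t,z_i)^2$ on that ball. ∎

In the rest of this section $g$ is as in Lemma 12. The point is that $\beta'\beta^{-3/2}$ is integrable for every schedule.

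We also use the following consequence of the Morse lemma. Suppose $U(p)=H$ and $p$ is not a local minimum. Near $p$, the set $\{U\le H\}$ is the closure of $\{U<H\}$. The latter is connected near $p$, unless $p$ is a critical point of index one, which we call a *saddle*. Near a saddle, $U=H-y_1^2+|y'|^2$ in suitable coordinates $(y_1,y')$, and $\{U<H\}$ has two local components.

### Necessity

Let $z$ be a local minimum with $u=U(z)>0$ and $h=D(z)$, and suppose $\int\beta e^{-h\beta}dt<\infty$. Put $H=u+h$. Let $\mathcal C$ be the component of $\{U<H\}$ containing $z$. Then $U\ge u$ on $\mathcal C$. Let $\Sigma$ be the finite set of saddles at level $H$ having exactly one local component in $\mathcal C$.

There is a smooth function $\phi$ such that:

- $\phi<0$ on $\bar{\mathcal C}\setminus\Sigma$, and $\phi>0$ on $\{U\le H\}\setminus\bar{\mathcal C}$;
- near each point of $\Sigma$, $\phi$ is the suitably oriented coordinate $y_1$;
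- $\phi=1$ outside a compact set.

Indeed, near each point outside $\Sigma$, the set $\{U\le H\}$ is either contained in $\bar{\mathcal C}$ or disjoint from it. One of the constants $\pm1$ therefore works locally, and a partition of unity glues the local choices.

Choose $\eta\in(0,1)$ smaller than the minimum of $\phi$ on the compact set $\{U\le u+h/2\}\setminus\mathcal C$. Then $K=\{\phi\le\eta\}$ satisfies the hypothesis of Lemma 12. Let $v(t,x)$ be the probability of hitting $F=\{\phi\ge\eta\}$ by a finite time $T$.

We use the usual test function for capacities [BEGK]. Put $\chi_t=\chi_0(\sqrt{\beta_t}\,\phi)$, where $\chi_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $G_t=\{0\le\phi\le\beta_t^{-1/2}\}$, we have for large $t$
$$|\nabla\chi_t|^2\le C\beta_t\mathbf 1_{G_t},\qquad|\partial_t\chi_t|\le C\frac{\beta_t'}{\beta_t}\mathbf 1_{G_t},\qquad\int_{G_t}g_t\le Ce^{-h\beta_t}.$$
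Near $\Sigma$, the last bound is a Gaussian integral in the coordinates $(y_1,y')$. Away from $\Sigma$, it holds because $U-H$ is bounded below on $G_t$ by a positive constant.

For large $t$, the function $w=(v-\chi_t)_+$ is supported in $\{\phi\le\eta/2\}$ and equals $v$ on $\mathcal C$. By (3) and Lemmas 11 and 12,
$$\begin{aligned}\frac d{dt}\int w^2g&=\int\nabla w\cdot(\nabla w+\nabla\chi)\,g-2\int w\,\partial_t\chi\,g+\int w^2\partial_tg\\&\ge-C\beta e^{-h\beta}-C\beta'\beta^{-3/2}.\end{aligned}$$
Since $w\to0$ as $t\uparrow T$, we obtain, uniformly in $T$,
$$v(s,z)^2\le C\int_s^\infty\beta_te^{-h\beta_t}dt+C\beta_s^{-1/2}.$$
For large $s$ the right side is less than $1$. So with positive $\mathbb P_{s,z}$-probability the process stays forever in $K$, where $U\ge u$. By (P), annealing fails.

### Sufficiency

Assume (2). Non-global local minima of a Morse function have positive depth, so $c_\beta>0$. By Theorem 2(b), almost surely $U_\infty$ is either $0$ or the value of a local minimum of depth at least $c_\beta$. There are countably many such values. Fix one of them, $u>0$. By Theorem 2(a), it suffices to show that $\mathbb P(U_\infty=u)=0$.

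Let $z_1,\dots,z_n$ be the local minima of value $u$, and let $h=\max_iD(z_i)\ge c_\beta$. For $\delta>0$ put
$$v(t,x)=\mathbb P_{t,x}(X\text{ never hits }\{U\le u-\delta\}).$$
Choose $r>0$ so small that $u<U<u+1$ on each $\bar B(z_i,r)\setminus\{z_i\}$, and that $|v(t,x)-v(t,z_i)|\le1/8$ there for large $t$. By Lemma 11, $r$ can be chosen independently of $\delta$.

The set $\{U=u\}\setminus\{z_1,\dots,z_n\}$ is compact, and its points have depth $0$. By Lemma 10 and a finite covering, we can fix $\delta$ so that, for large $t$,
$$v(t,\cdot)\le1/4\quad\text{on }\{U\le u+\delta\}\setminus\textstyle\bigcup_iB(z_i,r).\tag{10}$$

*Step 1: the total energy is finite.* Let $\chi:\mathbb R^d\to[0,1]$ be smooth, equal to $0$ on $\{U\le u+h+1\}$ and to $1$ outside a ball. Put $w=(v-\chi-\frac14)_+$. By (10), Lemma 12 applies to $w$ for large $t$. So $\int w^2g$ is bounded, and
$$\frac d{dt}\int w^2g\ge\frac12\int|\nabla w|^2g-\frac12\int|\nabla\chi|^2g-C\beta'\beta^{-3/2}.$$
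Here $\int|\nabla\chi|^2g\le C\beta^{d/2}e^{-(h+1)\beta}$, which is integrable in time because $h\ge c_\beta$. Therefore
$$\int^\infty\!\!\int|\nabla w|^2g_t\,dx\,dt<\infty.\tag{11}$$

*Step 2: a capacity lower bound.* We claim that there is $\kappa>0$ such that, for large $t$ and each $i$,
$$v(t,z_i)\ge\tfrac12\quad\Longrightarrow\quad\int|\nabla w|^2g_t\ge\kappa\beta_te^{-h\beta_t}.\tag{12}$$

Let $H=u+D(z_i)$. The set $\{U<H\}$ has finitely many components, whose closures meet only at saddles. Consider the components that can be reached from that of $z_i$ through such saddles. The union of their closures is open and closed in $\{U\le H\}$. It therefore contains a point $y$ with $U(y)<u$, since otherwise $D(z_i)>H-u$.

Join $z_i$ to $y$ by a polygonal path $\gamma(\sigma)$, parametrized by length, that lies in $\{U<H\}$ except at finitely many saddles. Let it cross each saddle along the negative eigendirection of the Hessian. If $\ell(\sigma)$ is the distance from $\sigma$ to the set of crossing times, then
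$$U(\gamma(\sigma))\le H-2\kappa_0\ell(\sigma)^2,\qquad|\nabla U(\gamma(\sigma))|\le C\ell(\sigma)$$
for some $\kappa_0>0$. By Taylor's formula, $U(\gamma(\sigma)+\xi)\le H-\kappa_0\ell(\sigma)^2+C|\xi|^2$ for $|\xi|\le1$. Hence, for $|\xi|\le\beta^{-1/2}$,
$$\int e^{\beta U(\gamma(\sigma)+\xi)}d\sigma\le C\beta^{-1/2}e^{\beta H}.$$

If $v(t,z_i)\ge\frac12$, then $w(t,z_i+\xi)\ge\frac18$ and $w(t,y+\xi)=0$. By Cauchy–Schwarz,
$$\tfrac1{64}\le C\beta^{-1/2}e^{\beta H}\int\big(|\nabla w|^2e^{-\beta U}\big)(\gamma(\sigma)+\xi)\,d\sigma.$$
Integrate over $|\xi|\le\beta^{-1/2}$. For each $x$, the set $\{\sigma:|\gamma(\sigma)-x|\le\beta^{-1/2}\}$ has measure at most $C\beta^{-1/2}$. We get
$$\beta^{-d/2}\le C\beta^{-1}e^{\beta H}\int|\nabla w|^2e^{-\beta U}.$$
Since $H\le u+h$, this proves (12).

*Step 3: conclusion.* By (2), (11) and (12), there are times $t_j\to\infty$ with $v(t_j,z_i)<\frac12$ for all $i$. With (10), this gives $v(t_j,\cdot)\le\frac58$ on $\{U\le u+\delta\}$.

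On $\{U_\infty=u\}$ the process eventually avoids $\{U\le u-\delta\}$. So $v(t_j,X_{t_j})\to1$ almost surely on this event, by Lévy's zero–one law. But $U(X_{t_j})\to u$ in probability on the same event, by Theorem 2(a). Hence $\mathbb P(U_\infty=u)=0$. ∎

## 6. Proof of Theorems 4 and 1(ii)

A wall of height $M$ and width $e^{-bM}$, with $M$ large, is almost invisible while $\beta_t<b$ and almost impassable once $\beta_t>b$. We add such walls to a slowly growing radial potential, timed to close just behind the process. We then drill a tiny hole in each wall, which makes $c_*=0$.

Escape caused by conductances that decrease behind a random walk appears in [ABGK, Example 4.5] and [LP]. Here the effect has to come from one fixed potential.

### The radial profile

For $n\ge1$ put
$$R_n=e^{n^2},\qquad t_n=R_{n+1}^2,\qquad\delta_n=n^{-1/2},\qquad p_n=\min_{j\le n}\frac{d-\delta_j}{\beta_{t_j}}.$$
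Since $\beta$ increases to infinity, $p_n\beta_{t_n}\to d$.

Choose a smooth increasing function $V$ with $V(r)=r^2$ near $0$, such that $rV'(r)$ is nonincreasing on $[R_1,\infty)$ and equals $p_n$ at $r=R_{n-1}$ for $n\ge2$. The value $V(R_1)$ may be taken as large as we like. By construction,
$$\beta_t\,rV'(r)\le d-\delta_n\quad\text{for }t\le t_n,\ r\ge R_{n-1},\ n\ge2.\tag{13}$$
Moreover,
$$V(R_j)-V(R_{j-1})\ge(2j-1)p_{j+1},\qquad\Theta(t_{j+2})-\Theta(t_{j+1})\le\frac{d(2j+5)+o(1)}{\beta_{t_{j+1}}}.$$
Summing and using $\Theta(\infty)=\infty$ gives $V(R_n)\ge(1-o(1))\Theta(t_{n+2})$. Hence $V(r)\ge(1-o(1))\Theta(r^2)$.

For the schedule (1), $\beta_{t_n}=\frac2c(n+1)^2+o(1)$. For large $n$, the minimum defining $p_n$ is then attained at $j=n$. So $(2j-1)p_{j+1}=cd/j+O(j^{-3/2})$, and $V(R_n)\ge V(R_1)+cd\log n-O(1)$. Since $\log\log R_{n+1}=2\log(n+1)$, taking $V(R_1)$ large gives $V(r)\ge\frac{cd}2\log\log r+A$ for large $r$.

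It remains to construct a potential $U\ge V(|x|)$ with $c_*=0$ for which the process can escape.

### The walls

Fix $n_0\ge2$ with $\beta_{t_{n_0}}\ge1$ and $\sum_{n>n_0}e^{2-2\sqrt n}<\frac14$. Let $\varphi$ be smooth, even and nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

For $n\ge n_0$ we will choose $t_n'\in(t_n,t_n+1)$, and then $M_n$ large. Put
$$b_n=\tfrac12(\beta_{t_n}+\beta_{t_n'}),\qquad\eta_n=e^{-b_nM_n},\qquad W_n(r)=M_n\,\varphi\Big(\frac{r-R_n}{\eta_n}\Big).$$
We always require $\eta_n\le1/10$. Since $\beta$ is strictly increasing,
$$\eta_n(1+M_n)e^{\beta_{t_n}M_n}\to0\quad\text{and}\quad\eta_n^{-1}e^{-\beta_{t_n'}M_n}\to0\qquad\text{as }M_n\to\infty.\tag{14}$$

Consider first the radial potential $U_0(x)=V(|x|)+\sum_{n\ge n_0}W_n(|x|)$. Let $e_1$ be the first coordinate vector. Start the process at time $s=t_{n_0}$ from the uniform law $\nu$ on $B(2R_{n_0}e_1,1)$. This ball meets no wall.

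By Lemma 7(i), we can fix $a$, *independently of the walls*, so that $\mathbb P_{s,\nu}(\Omega)\ge\frac34$. Below, $C_n$ denotes constants independent of all the $t_k'$ and $M_k$. For $t\le t_{n+1}$ we have $g_t\le C_ne^{-\beta_tU_0}$. By Lemma 5(a) and the Markov property, Lemma 5(c) may be applied from any later time $t$ to any part of the law of $X_t$ on $\{\zeta>t\}$.

We bound the probabilities of four events, each intersected with $\Omega$.

**Event 1:** $|X_{t_n}|\ge R_n+3$, and $|X|$ hits $R_n+1$ during $[t_n,t_n']$.

By Lemma 5(c), the squared probability is at most $C_n(t_n'-t_n)$.

**Event 2:** $|X_{t_n'}|\ge R_n+1$, and $|X|$ hits $R_n$ during $[t_n',t_{n+1}]$.

Let $\chi$ decrease linearly from $1$ to $0$ on $R_n+\eta_n/2\le|x|\le R_n+\eta_n$. There $U_0\ge M_n$. By Lemma 5(c), the squared probability is at most $C_n\eta_n^{-1}e^{-\beta_{t_n'}M_n}$.

**Event 3:** $X$ hits $\bar B(R_ne_1,4\eta_n)$ during $[s,t_{n+1}]$.

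Let $\chi$ decrease from $1$ to $0$, linearly in $\log|x-R_ne_1|$, between the distances $5\eta_n$ and $1$. Since $d\ge2$, Lemma 5(c) bounds the squared probability by $C_n/|\log(5\eta_n)|$.

**Event 4** (for $n>n_0$): $|X|>R_{n-1}$ throughout $[t_{n-1},t_n]$, and $|X_{t_n}|<R_n+3$.

We show that its probability is at most
$$e^{2-2\sqrt n}+C_n\sigma_n,\qquad\text{where }\sigma_n=\sum_{k\ge n}\eta_k(1+M_k)e^{\beta_{t_k}M_k}.\tag{15}$$

Write $\delta=\delta_n$ and $\theta_t=R_n^2+t_n-t$. Work on $Q=[t_{n-1},t_n]\times[R_{n-1},2\rho_{t_n}]$. Put
$$v(t,r)=(R_n^2/\theta_t)^{\delta/2}e^{-r^2/(2\theta_t)},\qquad q=r^{\delta-1}\partial_rv\le0.$$
Then $\partial_tv+\frac12r^{1-\delta}\partial_rq=0$. This is the backward equation of the Bessel process of dimension $\delta$.

We correct $v$ for the walls that are still open. Let
$$W=\sum_{k\ge n}W_k,\qquad\omega(r)=\sum_{k\ge n}\varphi\Big(\frac{r-R_k}{2\eta_k}\Big),\qquad\Lambda=\max_Q|\partial_rq|.$$
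Note that $\omega=1$ wherever $W>0$. Define
$$\tilde v(t,r)=v(t,R_{n-1})+\int_{R_{n-1}}^re^{\beta_tW(y)}\,y^{1-\delta}\Big(q(t,y)-\Lambda\int_{R_{n-1}}^y\omega\Big)dy.$$
Then $\partial_r\tilde v\le0$. On $Q$ we have $\beta_t\le\beta_{t_k}$ for all $k\ge n$, so
$$|\tilde v-v|+|\partial_t\tilde v-\partial_tv|\le\varepsilon_n:=C_n\sigma_n.$$

On $Q$, the generator of $|X|$ is
$$\mathcal Lf=\tfrac12e^{\beta W}r^{1-\delta}\big(e^{-\beta W}r^{\delta-1}f'\big)'+\tfrac12\Big(\frac{d-\delta}r-\beta V'-\beta W_{n-1}'\Big)f'.$$
The coefficient of $f'$ in the last term is nonnegative, by (13) and because $W_{n-1}'\le0$ for $r\ge R_{n-1}$. Hence
$$\mathcal L\tilde v\le\tfrac12e^{\beta W}r^{1-\delta}(\partial_rq-\Lambda\omega)\le\tfrac12r^{1-\delta}\partial_rq=-\partial_tv.$$
The second inequality holds because $\partial_rq-\Lambda\omega\le0$ wherever $W>0$.

It follows that $\tilde v(t,|X_t|)+\varepsilon_n(1+t_n-t)$, stopped on leaving $Q$, is a nonnegative supermartingale. Since $\theta_{t_{n-1}}=R_{n+1}^2$, its initial value is at most
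$$(R_n/R_{n+1})^{\delta}+\varepsilon_n(2+t_n)\le e^{-2\sqrt n}+\varepsilon_n(2+t_n).$$
On Event 4 intersected with $\Omega$, the process stays in $Q$ and the final value is at least $v(t_n,2R_n)=e^{-2}$. This proves (15).

### Choice of parameters

First choose each $t_n'$ close to $t_n$, and then each $M_n$ large. A given $M_k$ enters (15) only for the finitely many $n\le k$. So by (14), we can make the sum of all the above probabilities less than $\frac12$.

With probability at least $\frac14$, the event $\Omega$ then holds and none of Events 1–4 occurs for any $n$. Since $|X_{t_{n_0}}|\ge R_{n_0}+3$, induction gives, for all $n\ge n_0$,
$$|X_{t_n}|\ge R_n+3\qquad\text{and}\qquad|X_t|>R_n\ \text{ for }t\in[t_n,t_{n+1}].$$
Thus $|X_t|\to\infty$. Moreover the path never meets any ball $\bar B(R_ne_1,4\eta_n)$. Up to time $t_{n+1}$ this is because Event 3 does not occur, and afterwards because $|X|>R_{n+1}$.

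### The holes

With $\hat x=x/|x|$, define
$$U(x)=V(|x|)+\sum_{n\ge n_0}W_n(|x|)\Big(1-\varphi\big(R_n|\hat x-e_1|/\eta_n\big)\Big).$$
This is a smooth potential with $U\ge V(|x|)$, and it equals $U_0$ outside the balls $\bar B(R_ne_1,4\eta_n)$. By pathwise uniqueness, the process for $U$ started from $(s,\nu)$ also tends to infinity with probability at least $\frac14$. By (P), it does so with positive probability from every $x_0$ at time $0$.

Finally, from any point $x$, rotate $\hat x$ to $e_1$ along a shortest arc at fixed radius, and then follow the ray to the origin. The potential $U$ is nonincreasing along this path. Therefore $c_*=0$. ∎
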